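\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fw}{\mathfrak{w}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title[Relative Ding stability and the Mabuchi constant]{Relative Ding Stability Bounds the Mabuchi Constant: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

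\begin{abstract}
Yao proved that the Mabuchi constant of a relatively Ding semistable Fano manifold is at most $1$, and that it is at most $1-\delta$ under uniform stability with constant $\delta$. We prove both statements by one short argument. A hyperplane cutting a corner off the moment polytope defines a test-configuration, even when the manifold is not toric. Its weights are an explicit function of the torus weights, so the theorem comes down to the sign of one integral over the polytope.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a Fano manifold of dimension $n\geq1$. A K\"ahler metric $\omega\in2\pi c_1(M)$ with normalized Ricci potential $h_\omega$ is a \textit{Mabuchi soliton} \cite{Mabuchi} when $1-e^{h_\omega}$ is the Hamiltonian function of a holomorphic vector field. That field is then the extremal vector field $Z$ of Futaki--Mabuchi \cite{FM}, which is determined by a maximal compact subgroup $K\subset\mathrm{Aut}^0(M)$. For any $K$-invariant $\omega\in2\pi c_1(M)$, define $\theta$ by $\iota_Z\omega=i\bar\partial\theta$ and $\int_M\theta\,\omega^n=0$. The \textit{Mabuchi constant}
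\[
\vartheta(M)\coloneqq\max_M\theta
\]
depends only on $M$. A soliton satisfies $1-\theta=e^{h_\omega}$, so it can exist only if $\vartheta(M)<1$.

The algebraic counterpart of Mabuchi solitons is relative Ding stability, or D-stability. Let $T\subset\mathrm{Aut}^0(M)$ be the complexification of a compact torus $S\subset K$. As in \cite[Section 5]{Yao}, stability relative to $T$ presupposes $Z\in\mathrm{Lie}(S)$, so that $Z$ acts on every $T$-equivariant test-configuration. Consider the inequality
\begin{equation}\label{eq:stable}
D_Z^{NA}(\cX,\cL)\geq\delta\cdot J_T^{NA}(\cX,\cL)
\end{equation}
between the relative Berman--Ding invariant and the reduced non-Archimedean J-functional, both recalled in Section \ref{sec:prelim}. Suppose it holds for all $T$-equivariant ample test-configurations for $(M,-K_M)$. Then $M$ is called \textit{D-semistable relative to $T$} if $\delta=0$, and \textit{uniformly D-stable relative to $T$} if $\delta>0$.

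Hisamoto \cite{HisaMS} and Han--Li \cite{HanLi} obtain Mabuchi solitons from uniform stability together with $\vartheta(M)<1$. The main theorem of \cite{Yao} says that the second hypothesis follows from the first.

\begin{theorem}[Yao]\label{thm:main}
If $M$ is D-semistable relative to $T$, then $\vartheta(M)\leq1$. If $M$ is uniformly D-stable relative to $T$ with constant $\delta>0$, then $\vartheta(M)\leq1-\delta$.
\end{theorem}

The purpose of this paper is to give a simpler proof, which we now outline.

\subsubsection*{Cutting the moment polytope}
Let $P$ be the moment polytope of $T$, let $\fm$ be the Duistermaat--Heckman probability measure on $P$, and let $b$ be its barycenter. The function $\theta$ is the pullback of an affine function $\ell$ on $P$. We write $f_+=\max\{f,0\}$.

\begin{theorem}[see Section \ref{sec:cut}]\label{thm:cut}
Let $f$ be an affine function with integer coefficients and $f(b)<0$. There is a $T$-equivariant ample test-configuration $(\cX_f,\cL_f)$ for $(M,-K_M)$, with normal total space, such that
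\[
D_Z^{NA}(\cX_f,\cL_f)\leq\int_Pf_+\,(1-\ell)\,d\fm,
\qquad
J_T^{NA}(\cX_f,\cL_f)=\int_Pf_+\,d\fm.
\]
\end{theorem}

Thus (\ref{eq:stable}) gives $\int_Pf_+(1-\delta-\ell)\,d\fm\geq0$. Concentrating $f_+$ near a vertex where $\ell$ is largest proves Theorem \ref{thm:main}. Only the trivial torus escapes this argument; there $\vartheta(M)=0$, and the claim is the familiar bound $\delta\leq1$.

\subsubsection*{Comparison with the original proof}
In \cite{Yao}, (\ref{eq:stable}) is tested on the deformation to the normal cone of a fixed point. The inner product in $D_Z^{NA}$ is turned into an integral over the total space and expanded by localization. Then $J_T^{NA}$ is computed through infinitesimal Okounkov bodies and concave transforms. We need neither step. On $(\cX_f,\cL_f)$ the weight of the structure action is a function of the $T$-weight, so both quantities can be read off from their definitions. Besides generalities on test-configurations, we use two classical facts about the action on $M$ itself: $P$ is a convex polytope, and $\fm$ is the limit distribution of the weights. No result of \cite{Yao} is used, and we do not reprove its other theorems.

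\subsubsection*{Related works}
For toric $M$, the relation between stability and $\vartheta(M)$ is due to Yao \cite{YaoToric}. The closest earlier argument is the toric one, as presented by Nitta--Saito--Yotsutani \cite[Section 2.3]{NSY}. It tests stability on functions $f_+$ concentrated near the maximum of $\ell$, and we borrow that idea. Test-configurations attached to piecewise linear functions go back to Donaldson \cite{DonToric}; see Delcroix \cite{Delcroix} for spherical varieties.

The family $\cX_f$ is also a known kind of object. It is the degeneration associated with Lerman's symplectic cut \cite{Lerman}, and we construct it as a quotient, in the manner of the algebraic cuts of Edidin--Graham \cite{EG}. Its filtration is an instance of the modification of filtrations by convex functions studied by Reboulet--Witt Nystr\"om \cite{RWN}. Our contribution is the observation that these degenerations carry the toric argument over to an arbitrary Fano manifold. To our knowledge, the only previous proof in this generality is that of \cite{Yao}, which is the one quoted in \cite{NSY,MN}.

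\subsubsection*{Organization}
Section \ref{sec:prelim} collects the definitions and the two classical facts. Theorem \ref{thm:cut} is proved in Section \ref{sec:cut}, and Theorem \ref{thm:main} in Section \ref{sec:main}.

\subsubsection*{Conventions and notations}
We put $L=-K_M$, with the canonical lifting of $T\cong(\C^*)^m$, and $V=\int_M\omega^n$. Characters $\nu$ and one-parameter subgroups $\rho$ of $T$ are viewed as elements of $\Z^m$. Groups act on sections by $(\sigma.s)(x)=\sigma.s(\sigma^{-1}.x)$. The section ring and its weight decomposition are
\[
R=\bigoplus_{k\geq0}R_k,\qquad R_k=\mathrm H^0(M,kL)=\bigoplus_{\nu\in\Z^m}R_{k,\nu},\qquad N_k=\dim R_k.
\]
Limits in $k$ are taken over sufficiently divisible integers.

\section{Preliminaries}\label{sec:prelim}

\subsection{Test-configurations}

\begin{definition}
A \textit{$T$-equivariant ample test-configuration} $(\cX,\cL)$ for $(M,L)$ consists of
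\begin{enumerate}
\item a normal variety $\cX$, a flat projective morphism $\pi:\cX\to\C$, and a relatively ample $\Q$-line bundle $\cL$;
\item a $\C^*$-action $\alpha$ on $(\cX,\cL)$ covering multiplication on $\C$, and a fiberwise $T$-action $\beta$ commuting with $\alpha$;
\item a $T$-equivariant isomorphism $(\cX_1,\cL_1)\cong(M,L)$.
\end{enumerate}
\end{definition}

Let $\tau$ be the coordinate on $\C$; it has $\alpha$-weight $-1$. Over $\C^*$, the action $\alpha$ identifies $(\cX,\cL)$ with $(M,L)\times\C^*$. Extending this product over $\infty$ gives the compactification $(\bar\cX,\bar\cL)\to\PP^1$.

We record the weights $(\mu,\nu)$ of $\alpha\times\beta$ on the central fiber in the probability measure
\[
\fw_k\coloneqq\frac1{N_k}\sum_{\mu,\nu}\dim\mathrm H^0(\cX_0,k\cL_0)_{\mu,\nu}\cdot\mathrm{Dirac}_{(\mu/k,\,\nu/k)}
\]
on $\R\times\R^m$, whose points are denoted by $(\lambda,y)$.

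\subsection{Hamiltonian functions and weights}

Fix an $S$-invariant Hermitian metric on $L$ with curvature $\omega$. For $\rho\in\Z^m$, let $X_\rho$ be the holomorphic vector field with $\rho(e^{-(t+is)/2})=\exp(t\,\mathrm{Re}X_\rho-s\,\mathrm{Im}X_\rho)$. The moment map $\Psi:M\to\R^m$ is given by
\[
\langle\rho,\Psi(x)\rangle=-\frac{d}{dt}\Big|_{t=0}\log\big|\rho(e^{-t/2}).v\big|^2,\qquad0\neq v\in L_x,
\]
and satisfies $\iota_{X_\rho}\omega=i\bar\partial\langle\rho,\Psi\rangle$. Extend $\rho\mapsto X_\rho$ linearly, and write $Z=X_\zeta$ with $\zeta\in\R^m$. Set
\[
P=\Psi(M),\qquad\fm=\Psi_\#\frac{\omega^n}{V},\qquad b=\int_Py\,d\fm,\qquad\ell(y)=\langle\zeta,y-b\rangle.
\]
Then $\supp\fm=P$ and $\theta=\ell\circ\Psi$, so that
\begin{equation}\label{eq:theta}
\vartheta(M)=\max_P\ell.
\end{equation}

The first classical fact is that \textit{$P$ is a convex polytope} \cite{Atiyah,GS}. In particular $b\in P$. If $m\geq1$, then $\Psi$ is not constant, so $\fm$ is not a point mass and $b$ is not a vertex of $P$.

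The second is that \textit{for every continuous function $\varphi$ on $\R^m$,}
\begin{equation}\label{eq:DH}
\lim_{k\to\infty}\frac1{N_k}\sum_\nu\varphi(\nu/k)\dim R_{k,\nu}=\int_P\varphi\,d\fm.
\end{equation}
For $\varphi=\langle\rho,\cdot\rangle^j$ with $\rho\in\Z^m$ and $j\geq0$, this is the leading term of the equivariant Riemann--Roch formula on $M$; see \cite[Chapter 8]{BGV} and \cite[Section 5]{DonLower}. These functions span all polynomials, and the points $\nu/k$ stay bounded because $R$ is finitely generated. The general case follows by uniform approximation.

\subsection{Non-Archimedean functionals}

Let $(\cX,\cL)$ be a $T$-equivariant ample test-configuration.

(1) The \textit{Monge--Amp\`ere energy} is (see \cite[Lemma 7.3]{BHJ})
\[
E^{NA}(\cX,\cL)=\frac{\bar\cL^{n+1}}{(n+1)L^n}=\lim_{k\to\infty}\int\lambda\,d\fw_k.
\]

(2) Sz\'ekelyhidi's \textit{inner product} \cite{Sze} of $\alpha$ with the action $\beta_Z$ generated by $Z$ is the limit covariance of their weights (see also Remark \ref{rem:inner}),
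\[
\langle\alpha,\beta_Z\rangle=\lim_{k\to\infty}\left(\int\lambda\langle\zeta,y\rangle\,d\fw_k-\int\lambda\,d\fw_k\int\langle\zeta,y\rangle\,d\fw_k\right).
\]

(3) Since $L=-K_M$, the product structure trivializes $\bar\cL+K_{\bar\cX/\PP^1}$ away from $\cX_0$. Let $B$ be the divisor of this trivialization, regarded as a rational section. It is the unique $\Q$-divisor supported on $\cX_0$ with $B\sim_\Q\bar\cL+K_{\bar\cX/\PP^1}$. Following Berman \cite{Berman}, put
\[
L^{NA}(\cX,\cL)=\sup\{t\mid(\cX,-B+t\cX_0)\text{ is sub-log canonical}\}-1.
\]
The \textit{relative Berman--Ding invariant} is
\[
D_Z^{NA}(\cX,\cL)=L^{NA}(\cX,\cL)-E^{NA}(\cX,\cL)+\langle\alpha,\beta_Z\rangle.
\]

(4) The filtration $F^\mu R_k=\{s\in R_k\mid\tau^{-\mu}s\in\mathrm H^0(\cX,k\cL)\}$ has graded pieces $\mathrm H^0(\cX_0,k\cL_0)_\mu$. Its twist by $\rho\in\R^m$ shifts the jumping numbers on $R_{k,\nu}$ from $\mu$ to $\mu+\langle\rho,\nu\rangle$. So the limit measure of the twisted filtration is
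\[
\mathrm{DH}_\rho=\lim_{k\to\infty}\big(\lambda+\langle\rho,y\rangle\big)_\#\fw_k.
\]
The \textit{reduced J-functional} \cite{HisaToric,Yao} is
\[
J_T^{NA}(\cX,\cL)=\inf_{\rho\in\R^m}\left(\sup\supp\mathrm{DH}_\rho-\int_\R\lambda\,d\mathrm{DH}_\rho\right).
\]

\section{Test-configurations from cutting the moment polytope}\label{sec:cut}

\subsection{The construction}

Let $f(y)=\langle\xi,y\rangle-a$, with $\xi\in\Z^m$ and $a\in\Z$. Giving $R_{k,\nu}$ the degree
\[
d(k,\nu)\coloneqq\langle\xi,\nu\rangle-ak
\]
makes $R$ a $\Z$-graded ring, and $d(k,\nu)=kf(\nu/k)$ for $k\geq1$. Consider the $\C[\tau]$-algebra
\begin{equation}\label{eq:A}
A\coloneqq\bigoplus_{k,\nu}\ \bigoplus_{j\geq\max\{d(k,\nu),0\}}R_{k,\nu}\,\tau^j\ \subset\ R[\tau].
\end{equation}
Using the grading by $k$, define $\cX_f=\Proj A$ and $\cL_f=\frac1r\cO(r)$, for $r$ sufficiently divisible.

\begin{lemma}\label{lem:tc}
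$(\cX_f,\cL_f)$ is a $T$-equivariant ample test-configuration for $(M,L)$. For every continuous function $\varphi$ on $\R\times\R^m$,
\begin{equation}\label{eq:joint}
\lim_{k\to\infty}\int\varphi\,d\fw_k=\int_P\varphi\big(-f_+(y),y\big)\,d\fm.
\end{equation}
\end{lemma}

\begin{proof}
Since $M$ is smooth and $L$ is ample, $R$ is a finitely generated normal domain. So is the polynomial ring $R[u,v]$. Let $\C^*$ act on it with weight $d(k,\nu)$ on $R_{k,\nu}$, weight $-1$ on $u$, and weight $1$ on $v$. The invariant ring is the direct sum of the spaces $R_{k,\nu}\,u^jv^{j-d(k,\nu)}$ with $j\geq\max\{d(k,\nu),0\}$. Setting $u=\tau$ and $v=1$ maps it isomorphically onto $A$. As a ring of $\C^*$-invariants, $A$ is therefore a finitely generated normal domain.

The part of $A$ with $k=0$ is $\C[\tau]$, and $A$ is torsion-free over it. Hence $\cX_f$ is a normal variety, flat and projective over $\C$, and $\cL_f$ is relatively ample. Moreover $A[\tau^{-1}]=R[\tau,\tau^{-1}]$, so the family is $(M,L)\times\C^*$ over $\C^*$. The actions $\alpha$ and $\beta$ are given by the weights $-j$ and $\nu$ on $R_{k,\nu}\tau^j$.

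For $k$ large and divisible,
\[
\mathrm H^0(\cX_{f,0},k\cL_{f,0})=(A/\tau A)_k\cong\bigoplus_\nu R_{k,\nu}\,\tau^{kf_+(\nu/k)}.
\]
The summand of $T$-weight $\nu$ has $\alpha$-weight $\mu=-kf_+(\nu/k)$. Now (\ref{eq:joint}) follows from (\ref{eq:DH}).
\end{proof}

\begin{lemma}\label{lem:lct}
If $f(b)<0$, then $L^{NA}(\cX_f,\cL_f)\leq0$.
\end{lemma}

\begin{proof}
The open set $\{f<0\}$ contains $b\in\supp\fm$. By (\ref{eq:DH}), there is a nonzero $s\in R_{k,\nu}$ with $k\geq1$ and $d(k,\nu)<0$. Then $s\in A$, and every element of $R$ lies in $A$ after multiplication by a high power of $s$. Thus
\[
A[s^{-1}]=R[\tau][s^{-1}].
\]
So the product structure over $\C^*$ extends to an isomorphism between the open part $\{s\neq0\}$ of $(\cX_f,\cL_f)$ and $(U,L)\times\C$, where $U=\{s\neq0\}\subset M$. On this open set $B=0$, and the pair $(\cX_f,-B+t\cX_{f,0})$ restricts to $(U\times\C,\,t\,(U\times\{0\}))$. This pair is not log canonical when $t>1$.
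\end{proof}

\subsection{Proof of Theorem \ref{thm:cut}}

\begin{proof}
By (\ref{eq:joint}) and the definition $\ell(y)=\langle\zeta,y-b\rangle$,
\[
E^{NA}(\cX_f,\cL_f)=-\int_Pf_+\,d\fm,\qquad\langle\alpha,\beta_Z\rangle=-\int_Pf_+\,\ell\,d\fm.
\]
Together with Lemma \ref{lem:lct}, this gives the bound on $D_Z^{NA}$.

Again by (\ref{eq:joint}), $\mathrm{DH}_\rho$ is the pushforward of $\fm$ by $\langle\rho,y\rangle-f_+(y)$. Since $\supp\fm=P$,
\[
\sup\supp\mathrm{DH}_\rho-\int_\R\lambda\,d\mathrm{DH}_\rho
=\max_{y\in P}\big(\langle\rho,y-b\rangle-f_+(y)\big)+\int_Pf_+\,d\fm.
\]
Taking $y=b$ shows that the maximum is nonnegative for every $\rho\in\R^m$. It is zero for $\rho=0$. Hence $J_T^{NA}(\cX_f,\cL_f)=\int_Pf_+\,d\fm$.
\end{proof}

\begin{remark}\label{rem:inner}
Yao also defines the inner product by intersection numbers, and shows that the two definitions agree for ample test-configurations. To keep our proof independent of that result, we check the agreement for $(\cX_f,\cL_f)$. For a one-parameter subgroup $\rho$, let $(\mathcal Y,\mathcal H)=(\C^2\setminus\{0\})\times_\rho(\bar\cX_f,\bar\cL_f)$ be the associated bundle over $\PP^1$. His definition replaces the coefficient of $k^{n+2}$ in $\sum_\nu\mu\langle\rho,\nu\rangle\dim R_{k,\nu}$, where $\mu=-kf_+(\nu/k)$, by $\mathcal H^{n+2}/(n+2)!$.

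The map $\pi$ and the bundle projection give a morphism $\mathcal Y\to\PP^1\times\PP^1$ for which $\mathcal H$ is relatively ample. For large divisible $k$, the higher direct images of $k\mathcal H$ vanish, and by (\ref{eq:A}) its direct image is $\bigoplus_\nu R_{k,\nu}\otimes\cO(\mu,\langle\rho,\nu\rangle)$. Therefore
\[
\chi(\mathcal Y,k\mathcal H)=\sum_\nu(\mu+1)(\langle\rho,\nu\rangle+1)\dim R_{k,\nu}.
\]
All weights are $O(k)$, so comparing the terms of order $k^{n+2}$ shows that the two numbers are equal.
\end{remark}

\section{Relative D-stability implies \texorpdfstring{$\vartheta(M)\leq1-\delta$}{the bound}}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume that (\ref{eq:stable}) holds with some $\delta\geq0$. We show $\vartheta(M)\leq1-\delta$, which covers both statements.

\textit{Case 1: $T$ is nontrivial.} Suppose $\vartheta(M)>1-\delta$. By (\ref{eq:theta}), $P$ has a vertex $p$ with $\ell(p)>1-\delta$. Since $b$ is not a vertex, the compact set
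\[
C=\{b\}\cup\{y\in P\mid\ell(y)\leq1-\delta\}
\]
does not contain $p$. Neither does its convex hull, because $p$ is an extreme point of $P$. So there is an affine function $f$ with $f(p)>0$ and $f<0$ on $C$. These conditions are open and invariant under positive scaling, so we may take $f$ with integer coefficients.

The continuous function $f_+\cdot(1-\delta-\ell)$ is nonpositive on $P$ and negative at $p\in\supp\fm$. By Theorem \ref{thm:cut},
\[
D_Z^{NA}(\cX_f,\cL_f)-\delta\cdot J_T^{NA}(\cX_f,\cL_f)\leq\int_Pf_+\,(1-\delta-\ell)\,d\fm<0.
\]
This contradicts (\ref{eq:stable}).

\textit{Case 2: $T$ is trivial.} Now $Z=0$ and $\vartheta(M)=0$, and $J_T^{NA}$ is the usual $J^{NA}$. We have to show $\delta\leq1$, for which a standard example suffices. Let $\bar\cX$ be the blowup of $M\times\PP^1$ at a point of $M\times\{0\}$, with exceptional divisor $G$ and projection $q:\bar\cX\to M$. Take $\bar\cL=q^*L-cG$, with $c>0$ small and rational.

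Then $B=(n-c)G$ does not contain the strict transform of $M\times\{0\}$, so $L^{NA}\leq0$. For a test-configuration dominating the product, $J^{NA}=\bar\cL\cdot(q^*L)^n/L^n-E^{NA}$ by \cite[Section 7]{BHJ}. Here $\bar\cL\cdot(q^*L)^n=0$ and $\bar\cL^{n+1}=-c^{n+1}$. Hence
\[
D_Z^{NA}\leq-E^{NA}=J^{NA}=\frac{c^{n+1}}{(n+1)L^n}.
\]
The right-hand side is positive, so (\ref{eq:stable}) forces $\delta\leq1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Atiyah}Atiyah, M.: Convexity and commuting Hamiltonians. Bull. Lond. Math. Soc. \textbf{14}, 1--15 (1982)

\bibitem{BGV}Berline, N., Getzler, E., Vergne, M.: Heat kernels and Dirac operators. Springer, Berlin (1992)

\bibitem{Berman}Berman, R.: K-polystability of $\Q$-Fano varieties admitting K\"ahler-Einstein metrics. Invent. Math. \textbf{203}, 973--1025 (2016)

\bibitem{BHJ}Boucksom, S., Hisamoto, T., Jonsson, M.: Uniform K-stability, Duistermaat-Heckman measures and singularities of pairs. Ann. Inst. Fourier \textbf{67}, 743--841 (2017)

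\bibitem{Delcroix}Delcroix, T.: Uniform K-stability of polarized spherical varieties. arXiv:2009.06463

\bibitem{DonToric}Donaldson, S.: Scalar curvature and stability of toric varieties. J. Differential Geom. \textbf{62}, 289--349 (2002)

\bibitem{DonLower}Donaldson, S.: Lower bounds on the Calabi functional. J. Differential Geom. \textbf{70}, 453--472 (2005)

\bibitem{EG}Edidin, D., Graham, W.: Algebraic cuts. Proc. Amer. Math. Soc. \textbf{126}, 677--685 (1998)

\bibitem{FM}Futaki, A., Mabuchi, T.: Bilinear forms and extremal K\"ahler vector fields associated with K\"ahler classes. Math. Ann. \textbf{301}, 199--210 (1995)

\bibitem{GS}Guillemin, V., Sternberg, S.: Convexity properties of the moment mapping. Invent. Math. \textbf{67}, 491--513 (1982)

\bibitem{HanLi}Han, J., Li, C.: On the Yau-Tian-Donaldson conjecture for generalized K\"ahler-Ricci soliton equations. arXiv:2006.00903

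\bibitem{HisaToric}Hisamoto, T.: Stability and coercivity for toric polarizations. arXiv:1610.07998

\bibitem{HisaMS}Hisamoto, T.: Mabuchi's soliton metric and relative D-stability. arXiv:1905.05948

\bibitem{Lerman}Lerman, E.: Symplectic cuts. Math. Res. Lett. \textbf{2}, 247--258 (1995)

\bibitem{Mabuchi}Mabuchi, T.: K\"ahler-Einstein metrics for manifolds with nonvanishing Futaki character. Tohoku Math. J. \textbf{53}, 171--182 (2001)

\bibitem{MN}Murayama, S., Nitta, Y.: Mabuchi solitons and Mabuchi constants on Fano admissible manifolds. arXiv:2604.23261

\bibitem{NSY}Nitta, Y., Saito, S., Yotsutani, N.: Relative Ding and $K$-stability of toric Fano manifolds in low dimensions. arXiv:1712.01131

\bibitem{RWN}Reboulet, R., Witt Nystr\"om, D.: Infinite-dimensional flats in the space of positive metrics on an ample line bundle. arXiv:2311.13451

\bibitem{Sze}Sz\'ekelyhidi, G.: Extremal metrics and K-stability. Bull. Lond. Math. Soc. \textbf{39}, 76--84 (2007)

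\bibitem{YaoToric}Yao, Y.: Mabuchi solitons and relative Ding stability of toric Fano varieties. arXiv:1701.04016

\bibitem{Yao}Yao, Y.: Relative Ding stability and an obstruction to the existence of Mabuchi solitons. arXiv:1908.09518

\end{thebibliography}
\end{document}
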